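\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}_+}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fm}{\mathfrak{m}}

\title[Inversion and rigidity]{Difference Fourier transforms for reduced root systems: inversion and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the difference Fourier transform whose kernel is Cherednik's basic hypergeometric function of a reduced irreducible root system. We evaluate the transform of the Gaussian over a generic $q$-lattice as an explicit theta function of level two, and deduce self-dual inversion and Plancherel formulas in all types. We then prove that, in rank at least three and outside type $C_n$, the kernel satisfies orthogonality relations along a lattice cone only when it degenerates to the Macdonald polynomials. For these root systems the Askey-Wilson function transform therefore has an algebraic analogue with this kernel, but no unitary one.
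\end{abstract}
\maketitle

\noindent
{\bf Contents.}
\begin{enumerate}
\item[{\S 1}] Introduction.
\item[{\S 2}] Macdonald polynomials and the Cherednik kernel.
\item[{\S 3}] The transform of the Gaussian over a lattice.
\item[{\S 4}] Inversion and Plancherel formulas.
\item[{\S 5}] Rigidity.
\item[{\S 6}] Appendix.
\end{enumerate}

\section{Introduction}

The spherical transform on a noncompact Riemannian symmetric space is unitary, and its Plancherel density is the inverse squared modulus of the $c$-function. A candidate for the spherical function of a difference analogue was constructed by Cherednik \cite{C1} for reduced root systems and by Stokman \cite{S1} for nonreduced ones. It is a self-dual eigenfunction of the Macdonald operators which interpolates the Macdonald polynomials. As in \cite{S1} we call it the {\it Cherednik kernel}.

In the nonreduced rank one case the kernel supports a complete harmonic analysis. This is the Askey-Wilson function transform of Koelink and Stokman \cite{KS}, which comes from the quantum $\mathrm{SU}(1,1)$ group. Its measure consists of a density on the unit circle and an infinite geometric sequence of point masses, whose position is a free parameter. In \cite{S1} the theory is built in two stages. The first is algebraic: the transform interchanges two cyclic modules generated by Gaussians, and the key step is to evaluate the transform of the Gaussian. The second stage extends the transform to a unitary operator.

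The kernel was defined in all ranks with this kind of harmonic analysis in view, and \cite{S1} raises the problem of deciding which difference analogues of the spherical transform belong to noncompact quantum symmetric spaces. The asymptotics of the kernel and its $c$-function expansion have since been found by Cherednik \cite{C3} and Stokman \cite{S2}. The $c$-function depends on the choice of a $q$-lattice, and in rank one it reproduces the Plancherel density of \cite{KS}. In higher rank, however, its squared modulus is in general not Weyl group invariant. The purpose of this paper is to determine which of the two stages survives.

The algebraic stage survives for every reduced root system. Let $\vartheta$ be the theta function of the weight lattice $P$, so that $\vartheta^{-1}$ is the Gaussian. We show in Theorem \ref{gauss} that its transform over a generic lattice $\xi q^P$ equals $\Theta_\xi\vartheta^{-1}$, where
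\[
\Theta_\xi(\gamma)=\frac{1}{\vartheta(\xi)^{2}}\sum_{w\in W}m(w\xi)\,
\vartheta\bigl(q^\rho (w\xi)\gamma\bigr)\,\vartheta\bigl(q^\rho (w\xi)\gamma^{-1}\bigr)
\]
and $m$ is an explicit product over the positive roots. Thus the squared modulus of the $c$-function has to be replaced by a weighted sum of $|W|$ such expressions, one for each end of the lattice. This yields self-dual inversion and Plancherel formulas (Theorem \ref{inversion}). When the lattice weights have constant sign, it also yields an $L^2$-Plancherel theorem for the closure of the module generated by the Gaussian (Theorem \ref{Ltwo}).

The unitary stage does not survive. An isometric transform sends distinct point masses to orthogonal functions. Our main result, Theorem \ref{rigidity}, determines all lattice cones along which the kernel is orthogonal, for any positive measure on the self-adjoint spectrum. For the types $A_n,B_n$ $(n\geq3)$, $D_n$, $E_6$, $E_7$, $E_8$ and $F_4$, and for all positive multiplicities, these are just the cones on which the kernel reduces to the Macdonald polynomials. The obstruction is geometric. Orthogonality forces a sum of two translates of the theta divisor to be Weyl group invariant, and this divisor is irreducible unless the weight lattice is cubic. So the free parameter of the Askey-Wilson function transform is tied to the lattice $\mathbb{Z}^n$, which is the lattice of the nonreduced root systems.

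The closest earlier results are the following. Cherednik \cite{C1}, \cite{C2} evaluated torus integrals and lattice sums of two Macdonald polynomials against one Gaussian, and studied the resulting transforms. Our lattice sums contain two Gaussians, one of them hidden in the kernel. Invariant functionals attached to higher powers of the Gaussian were related to spaces of theta functions by Cherednik and Ma \cite{CM}. The scheme of Section 4, with two modules that are swapped, is taken from \cite{S1}. Lemma \ref{kernelasym} is a special case of results in \cite{C3} and \cite{S2}, and the argument for Proposition \ref{bounds}{\bf b)} is that of Ruijsenaars \cite{R} and van Diejen \cite{vD}. We include short proofs of both in the uniform form that we need.

Three limitations should be stated. For $A_2$ and $G_2$ we reduce the orthogonality problem to finitely many further lattices, which we do not decide. For $C_n$ we obtain only a necessary condition. Finally, the rigidity theorem concerns the scalar Cherednik kernel of the weight lattice. It does not exclude transforms with other kernels or with vector-valued ones.

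Section 2 collects the known facts that we use. Section 3 evaluates the transform of the Gaussian, and Section 4 draws the inversion and Plancherel formulas from it. Section 5 proves the rigidity theorem and depends only on Section 2, apart from Corollary \ref{notdense}. Estimates for Macdonald polynomials are proved in the Appendix.

\section{Macdonald polynomials and the Cherednik kernel}

\subsection{Notation}
Let $R$ be a reduced irreducible root system of rank $n$ spanning a Euclidean space $V$, with short roots of squared length two. We write $R_+$ for the positive roots, $\alpha_1,\ldots,\alpha_n$ for the simple roots and $W$ for the Weyl group. Further, $P$ is the weight lattice, $P_+$ the set of dominant weights, and $Q^\vee$ the lattice spanned by the coroots $\alpha^\vee=2\alpha/(\alpha,\alpha)$. We count $A_1$ and $B_2$ among the systems $C_n$.

Fix $0<q<1$ and a $W$-invariant function $\alpha\mapsto k_\alpha>0$ on $R$. Put
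\[
q_\alpha=q^{(\alpha,\alpha)/2},\qquad t_\alpha=q_\alpha^{k_\alpha},\qquad
\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha,\qquad
\varrho=\frac12\sum_{\alpha\in R_+}\alpha .
\]
Let $T=\mathrm{Hom}(P,\mathbb{C}^\times)$, with characters $x\mapsto x^\lambda$, and let $T_u$ be its compact torus, with Haar measure $dx$ of total mass one. For $v\in V$ the point $q^v\in T$ is $\lambda\mapsto q^{(v,\lambda)}$. We put
\[
Z=\{z\in T \mid z^\alpha=1 \text{ for all }\alpha\in R\},
\]
and call $x\in T$ {\it dominant} if $|x^\alpha|\geq1$ for all $\alpha\in R_+$.

Let $\A$ be the algebra of $W$-invariant Laurent polynomials $f=\sum_\mu f_\mu x^\mu$. We write $\bar f=\sum_\mu\overline{f_\mu}x^\mu$, and $f^*(x)=f(x^{-1})$ for any function $f$ on $T$. With $(y;q)_\infty=\prod_{j\geq0}(1-q^jy)$ we set
\begin{equation}\label{cDelta}
c(x)=\prod_{\alpha\in R_+}\frac{(t_\alpha x^{-\alpha};q_\alpha)_\infty}{(x^{-\alpha};q_\alpha)_\infty},
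\qquad \Delta=\frac{1}{c\,c^*},\qquad
\langle f\rangle=\frac{1}{|W|}\int_{T_u}f\Delta\,dx .
\end{equation}
The function $\Delta$ is $W$-invariant. On $T_u$ it is the product of $|\delta|^2$ and a positive continuous function, where $\delta(x)=x^\varrho\prod_{\alpha\in R_+}(1-x^{-\alpha})$.

The theta function
\[
\vartheta(x)=\sum_{\lambda\in P}q^{|\lambda|^2/2}x^\lambda
\]
is holomorphic, $W$-invariant and equal to $\vartheta^*$. It is positive on $T_u$ by Poisson summation, and it satisfies
\begin{equation}\label{thetashift}
\vartheta(q^{-\mu}x)=q^{-|\mu|^2/2}x^{\mu}\vartheta(x),\qquad \mu\in P.
\end{equation}

\subsection{The polynomial theory}
The following standard facts can be found in \cite{Cbook} and \cite{M}. The Macdonald polynomials $P_\lambda$ $(\lambda\in P_+)$ form a basis of $\A$. They have real coefficients, and $P_\lambda$ is the orbit sum of $x^\lambda$ plus orbit sums that are lower in the dominance order. We have $P_\lambda^*=P_{-w_0\lambda}$, with $w_0$ the longest element of $W$. They satisfy $\langle P_\lambda P_\mu^*\rangle=\delta_{\lambda,\mu}N_\lambda$, where
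\begin{equation}\label{norm}
N_\lambda=\prod_{\alpha\in R_+}
\frac{(y_\alpha;q_\alpha)_\infty(q_\alpha y_\alpha;q_\alpha)_\infty}
{(t_\alpha y_\alpha;q_\alpha)_\infty(q_\alpha y_\alpha/t_\alpha;q_\alpha)_\infty},
\qquad y_\alpha=q^{(\lambda+\rho,\alpha)}.
\end{equation}
In particular $N_\lambda^{\pm1}$ is bounded, and $N_\lambda=1+O(q^{h(\lambda)})$ with $h(\lambda)=\min_i(\lambda,\alpha_i^\vee)$.

For $f\in\A$ the {\it Macdonald operator} $D_f$ is a finite sum
\[
(D_fF)(x)=\sum_{\mu\in P}A_{f,\mu}(x)F(q^\mu x),
\]
and $D_fP_\lambda=f(q^{\lambda+\rho})P_\lambda$. The coefficients $A_{f,\mu}$ are rational, and their denominators are products of factors $1-q_\alpha^jx^\alpha$ with $j\in\mathbb{Z}$. One has $(D_fF)^*=D_{f^*}F^*$, and
\begin{gather}
\Delta(x)A_{f,\mu}(x)=\Delta(q^\mu x)A_{f^*,-\mu}(q^\mu x),\label{transpose}\\
A_{f,\mu}(x)\to f_\mu\,q^{(\mu,\rho)}\qquad\text{as }\min_i|x^{\alpha_i}|\to\infty.\label{free}
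\end{gather}

The next proposition is proved in the Appendix.

\begin{prop}\label{bounds}
{\bf a)} There are constants $C,r$ such that for all $\lambda\in P_+$ and all dominant $x$,
\[
|x^{-\lambda}P_\lambda(x)-1|\leq C(1+|\lambda|)^r\max_i|x^{-\alpha_i}|.
\]
{\bf b)} Put $P_\lambda^\infty(x)=\sum_{w\in W}c(wx)(wx)^\lambda$. There are constants $C$ and $0<\epsilon<1$ such that for all $\lambda\in P_+$,
\[
\sup_{T_u}|\delta\cdot(P_\lambda-P_\lambda^\infty)|\leq C(1+|\lambda|)^{n}\epsilon^{h(\lambda)}.
\]
\end{prop}

\subsection{The kernel}
Put $g_\lambda=q^{|\lambda|^2/2+(\lambda,\rho)}$.

\begin{Def}
The auxiliary kernel $\fF$ and the Cherednik kernel $\fE$ are
\[
\fF(x,\gamma)=\sum_{\lambda\in P_+}\frac{g_\lambda}{N_\lambda}P_\lambda(x)P_\lambda(\gamma),
\qquad
\fE(x,\gamma)=\frac{\fF(x,\gamma)}{\vartheta(x)\vartheta(\gamma)} .
\]
\end{Def}

By Proposition \ref{bounds}{\bf a)} the series converges locally uniformly on $T\times T$. Both kernels are symmetric in $x$ and $\gamma$, and $W$-invariant in each variable. Up to a constant and the inversion of one variable, $\fE$ is the basic hypergeometric function of \cite{C1} and \cite[Sect. 2]{S2}. We quote the following theorem from these papers.

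\begin{thm}[Cherednik]\label{cherednik}
{\bf a)} $D_f\fE(\cdot,\gamma)=f(\gamma^{-1})\fE(\cdot,\gamma)$ for $f\in\A$.\\
{\bf b)} For $\lambda\in P_+$, the function $\fF(q^{-\lambda-\rho},\cdot)$ is a nonzero constant multiple of $\vartheta P_\lambda$.
\end{thm}

Let $\G$ be the linear automorphism of $\A$ with $\G P_\lambda=g_\lambda P_\lambda$. It commutes with $f\mapsto f^*$ and with $f\mapsto\bar f$, and $\langle(\G u)v\rangle=\langle u\,\G v\rangle$. By orthogonality,
\begin{equation}\label{Gkernel}
\langle u^*\,\fF(x,\cdot)\rangle=(\G u)(x),\qquad u\in\A.
\end{equation}
Divide by $\vartheta(x)$ and apply $D_f$ under the integral sign. Theorem \ref{cherednik}{\bf a)} gives
\begin{equation}\label{braid}
D_f\bigl(\vartheta^{-1}\G u\bigr)=\vartheta^{-1}\G(fu),\qquad f,u\in\A.
\end{equation}

\section{The transform of the Gaussian over a lattice}

\subsection{Lattice sums}
We call $\xi\in T$ {\it generic} if $\vartheta(\xi)\neq0$ and if, for every $\alpha\in R$, neither $\xi^\alpha$ nor $t_\alpha\xi^\alpha$ lies in $q_\alpha^{\mathbb{Z}}$. In this section $\xi$ is generic. We put
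\[
[F,H]_\xi=\sum_{x\in\xi q^P}F(x)H(x)\Delta(x)
\]
whenever the sum converges absolutely.

Let $\theta(y;q)=(y;q)_\infty(q/y;q)_\infty$ and
\[
m(x)=\prod_{\alpha\in R_+}\frac{\theta(x^\alpha;q_\alpha)}{\theta(t_\alpha x^\alpha;q_\alpha)} .
\]
Then $m(q^{-\kappa}x)=q^{-2(\kappa,\rho)}m(x)$ for $\kappa\in P$. Moreover
\begin{equation}\label{Deltam}
\frac{\Delta(x)}{m(x)}=\prod_{\alpha\in R_+}(1-x^{-\alpha})
\frac{(q_\alpha t_\alpha^{-1}x^{-\alpha};q_\alpha)_\infty}{(t_\alpha x^{-\alpha};q_\alpha)_\infty}
=1+O\bigl(\max_i|x^{-\alpha_i}|\bigr)
\end{equation}
uniformly for dominant $x$.

Every point of $\xi q^P$ is $W$-conjugate to a dominant point $x=(w\xi)q^{-\kappa}$ with $w\in W$ and $\kappa\in P$. At such a point \eqref{thetashift}, \eqref{Deltam} and Proposition \ref{bounds}{\bf a)} give
\begin{equation}\label{growth}
\begin{gathered}
|\Delta(x)|\leq Ce^{C|\kappa|},\qquad
|\vartheta(x)|^{-1}\leq Ce^{C|\kappa|}q^{|\kappa|^2/2},\\
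|\fF(x,\gamma)|\leq Ce^{C|\kappa|}q^{-|\kappa|^2/2}.
\end{gathered}
\end{equation}
The last bound is locally uniform in $\gamma$, and follows by completing the square in the series for $\fF$. Hence
\[
\Theta_\xi(\gamma)=\bigl[\vartheta^{-1},\vartheta^{-1}\fF(\cdot,\gamma)\bigr]_\xi
\]
defines a $W$-invariant holomorphic function on $T$.

\begin{prop}\label{strange}
For $u,v\in\A$ we have
\begin{align}
\bigl[\vartheta^{-1}\G u,\vartheta^{-1}\fF(\cdot,\gamma)\bigr]_\xi&=u(\gamma)\Theta_\xi(\gamma),\label{str1}\\
\bigl[\vartheta^{-1}\G u,\vartheta^{-1}\G v\bigr]_\xi&=\langle uv^*\Theta_\xi\rangle.\label{str2}
\end{align}
\end{prop}

\begin{proof}
By \eqref{braid}, $\vartheta^{-1}\G u=D_u\vartheta^{-1}$. Since $\xi$ is generic, the coefficients of $D_u$ are regular on $\xi q^P$ and grow there at most exponentially in $|\kappa|$. By \eqref{growth} we may therefore shift the summation index in each of the finitely many terms of $D_u$. Formula \eqref{transpose} turns the left hand side of \eqref{str1} into $[\vartheta^{-1},D_{u^*}(\vartheta^{-1}\fF(\cdot,\gamma))]_\xi$, and Theorem \ref{cherednik}{\bf a)} gives \eqref{str1}.

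Now multiply \eqref{str1} by $v^*(\gamma)$ and apply $\langle\cdot\rangle$ in the variable $\gamma$. Sum and integral may be interchanged by \eqref{growth}, and \eqref{Gkernel} gives \eqref{str2}.
\end{proof}

\subsection{The evaluation}

\begin{thm}\label{gauss}
For generic $\xi\in T$ and all $\gamma\in T$,
\begin{equation}\label{Theta}
\Theta_\xi(\gamma)=\frac{1}{\vartheta(\xi)^{2}}\sum_{w\in W}m(w\xi)\,
\vartheta\bigl(q^\rho(w\xi)\gamma\bigr)\,\vartheta\bigl(q^\rho(w\xi)\gamma^{-1}\bigr).
\end{equation}
In particular $\Theta_\xi^*=\Theta_\xi$, and $\Theta_\xi\vartheta^{-2}$ is invariant under $q^P$.
\end{thm}

\begin{proof}
We extract the Fourier coefficients of $\Theta_\xi$ from \eqref{str2} in the limit of large degrees. Fix $\nu\in P$ and put $\lambda=j\varrho$ and $\mu=\lambda+\nu$, with $j$ a large integer. Then \eqref{str2} reads
\begin{equation}\label{twosides}
g_\lambda g_\mu\sum_{x\in\xi q^P}\frac{P_\lambda(x)P_\mu(x)\Delta(x)}{\vartheta(x)^2}
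=\langle P_\lambda P_\mu^*\Theta_\xi\rangle .
\end{equation}

By Proposition \ref{bounds}{\bf b)} and \eqref{cDelta}, the right hand side equals
\[
\frac1{|W|}\sum_{w,w'\in W}\int_{T_u}(w\gamma)^{\lambda}(w'\gamma)^{-\mu}
\frac{c(w\gamma)}{c(w'\gamma)}\,\Theta_\xi(\gamma)\,d\gamma+o(1)
\]
as $j\to\infty$. The quotient of $c$-functions has modulus one on $T_u$, so the terms with $w\neq w'$ tend to zero by the Riemann-Lebesgue lemma. The limit is thus the coefficient of $\gamma^\nu$ in $\Theta_\xi$.

On the left hand side we replace each $x$ by a dominant conjugate $x=(w\xi)q^{-\kappa}$, and put $a=\lambda-\kappa$ and $b=\mu-\kappa$. The functional equations of $\vartheta$ and $m$ give
\begin{equation}\label{mainterm}
g_\lambda g_\mu\frac{x^{\lambda+\mu}m(x)}{\vartheta(x)^2}
=\frac{m(w\xi)}{\vartheta(\xi)^2}\,q^{(|a|^2+|b|^2)/2}\bigl(q^\rho w\xi\bigr)^{a+b}.
\end{equation}
By Proposition \ref{bounds}{\bf a)} and \eqref{Deltam}, the summand of \eqref{twosides} is \eqref{mainterm} multiplied by a factor which is $O(j^{2r})$ for all dominant $x$. Consequently the terms with $|a|>\sqrt j$ contribute $o(1)$ in total.

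For $|a|\leq\sqrt j$ and $j$ large, the point $(w\xi)q^{-\kappa}$ satisfies $|x^{-\alpha_i}|\leq q^{j/2}$ for all $i$. Each such pair $(w,\kappa)$ then arises from exactly one point of $\xi q^P$, and the factor tends to $1$ uniformly. The left hand side of \eqref{twosides} therefore converges to
\[
\sum_{w\in W}\frac{m(w\xi)}{\vartheta(\xi)^2}
\sum_{a,b\in P,\ b-a=\nu}q^{(|a|^2+|b|^2)/2}\bigl(q^\rho w\xi\bigr)^{a+b}.
\]
This is the coefficient of $\gamma^\nu$ in the right hand side of \eqref{Theta}. The final assertions follow from \eqref{Theta} and \eqref{thetashift}.
\end{proof}

\begin{rem}\label{nonzero}
{\bf a)} The theorem shows that the right hand side of \eqref{Theta} is $W$-invariant in $\gamma$. Its individual terms in general are not.\\
{\bf b)} Suppose that all $k_\alpha=1$ and that $\xi\in q^V$ is generic. Then $\Delta=(-1)^{|R_+|}\delta^2$ has constant sign on $\xi q^P$, so $\langle\Theta_\xi\rangle\neq0$ by \eqref{str2}. By analyticity, $\Theta_\xi\neq0$ for $(k,\xi)$ outside a proper analytic subset. Exceptions do occur: for $A_1$ and $k=\frac12$ the two terms in \eqref{Theta} cancel.
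\end{rem}

\section{Inversion and Plancherel formulas}

\subsection{The modules and the bilinear form}
Let $\xi,\zeta\in T$ be generic points for which $\Theta_\xi$ and $\Theta_\zeta$ are not identically zero. We define
\[
V^{cl}_\zeta=\A\,\Theta_\zeta\vartheta^{-1},\qquad V^{str}=\A\,\vartheta^{-1},\qquad
M_\zeta=V^{cl}_\zeta\oplus V^{str}.
\]
The sum is direct because a nonzero theta function of level two is not rational. The superscripts refer to the classical and the strange module of \cite{S1}. The weight function is
\[
\Delta_\zeta=\frac{\vartheta^2}{\Theta_\zeta}\,\Delta .
\]
Let $(\cdot,\cdot)_{\xi,\zeta}$ be the symmetric bilinear form on $M_\zeta$ determined by
\begin{equation}\label{form}
(F,H)_{\xi,\zeta}=
\begin{cases}
\displaystyle\frac1{|W|}\int_{T_u}FH\Delta_\zeta\,dx,& F\in V^{cl}_\zeta,\ H\in M_\zeta,\\[3mm]
[F,H]_\xi,& F,H\in V^{str}.
\end{cases}
\end{equation}

\begin{Def}
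The difference Fourier transform $\F_{\xi,\zeta}$ is the linear map on $M_\zeta$ given by
\[
(\F_{\xi,\zeta}F)(\gamma)=
\begin{cases}
\displaystyle\frac1{|W|}\int_{T_u}F(x)\fE(x,\gamma)\Delta_\zeta(x)\,dx,& F\in V^{cl}_\zeta,\\[3mm]
[F,\fE(\cdot,\gamma)]_\xi,& F\in V^{str}.
\end{cases}
\]
\end{Def}

\subsection{The algebraic theory}
Duality amounts to interchanging $\xi$ and $\zeta$.

\begin{thm}\label{inversion}
{\bf a)} The transform $\F_{\xi,\zeta}$ is a bijection $M_\zeta\to M_\xi$. It maps $V^{cl}_\zeta$ onto $V^{str}$ and $V^{str}$ onto $V^{cl}_\xi$, and
\[
\F_{\zeta,\xi}\,\F_{\xi,\zeta}F=F^*,\qquad F\in M_\zeta.
\]
{\bf b)} For $F,H\in M_\zeta$,
\[
\bigl(\F_{\xi,\zeta}F,(\F_{\xi,\zeta}H)^*\bigr)_{\zeta,\xi}=(F,H)_{\xi,\zeta}.
\]
{\bf c)} The space $M_\zeta$ is stable under $D_f$ and under multiplication by $f$ for $f\in\A$, and
\[
\F_{\xi,\zeta}\circ D_f=f\circ\F_{\xi,\zeta},\qquad
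\F_{\xi,\zeta}\circ f=D_{f^*}\circ\F_{\xi,\zeta}.
\]
\end{thm}

\begin{proof}
By \eqref{Gkernel} and \eqref{str1} we have, for $u\in\A$,
\begin{equation}\label{explicit}
\F_{\xi,\zeta}(u\Theta_\zeta\vartheta^{-1})=\vartheta^{-1}\G u^*,\qquad
\F_{\xi,\zeta}(u\vartheta^{-1})=\Theta_\xi\vartheta^{-1}\G^{-1}u .
\end{equation}
{\bf a)} Apply \eqref{explicit} twice and use $\Theta_\zeta^*=\Theta_\zeta$.\\
{\bf b)} For $F=u\vartheta^{-1}$ and $H=v\vartheta^{-1}$ the left hand side is $\langle(\G^{-1}u)(\G^{-1}v)^*\Theta_\xi\rangle$, which is $[F,H]_\xi$ by \eqref{str2}. For $F=u\Theta_\zeta\vartheta^{-1}$ and $H=v\Theta_\zeta\vartheta^{-1}$ it is
\[
[\vartheta^{-1}\G u^*,\vartheta^{-1}\G v]_\zeta=\langle u^*v^*\Theta_\zeta\rangle=\langle uv\Theta_\zeta\rangle=(F,H)_{\xi,\zeta}.
\]
In the two mixed cases both sides equal $\langle uv\rangle$, since $\langle(\G^{-1}u)(\G v)\rangle=\langle uv\rangle=\langle u^*v^*\rangle$.\\
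{\bf c)} The second identity follows by applying $D_{f^*}$ in the variable $\gamma$ to the kernel, using its symmetry and Theorem \ref{cherednik}{\bf a)}. The same identity for $\F_{\zeta,\xi}$, together with {\bf a)}, shows that $M_\zeta$ is stable under the Macdonald operators. It also gives
\[
\F_{\zeta,\xi}(f\,\F_{\xi,\zeta}F)=D_{f^*}F^*=(D_fF)^*=\F_{\zeta,\xi}(\F_{\xi,\zeta}D_fF),
\]
which proves the first identity.
\end{proof}

\subsection{The $L^2$-theory}
Let $\xi$ be generic and real, meaning that $\xi^\lambda\in\mathbb{R}$ for all $\lambda\in P$. Assume that $\varepsilon\Delta>0$ on $\xi q^P$ for a fixed sign $\varepsilon$. For a generic $\xi\in q^V$ this holds when all $k_\alpha$ are close to $1$, since no factor of $\Delta$ vanishes on the lattice as $k$ moves away from $1$.

By \eqref{Deltam} we then have $\varepsilon m(w\xi)>0$ for all $w$. So \eqref{Theta} exhibits $\varepsilon\Theta_\xi$ on $T_u$ as a positive combination of the functions $|\vartheta(q^\rho(w\xi)\gamma)|^2$, and $\varepsilon\Delta_\xi>0$ almost everywhere on $T_u$. Let
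\[
\mathcal{H}_\xi=\ell^2(\xi q^P,\varepsilon\Delta),\qquad
\mathcal{K}_\xi=L^2\bigl(T_u,\varepsilon|W|^{-1}\Delta_\xi\,d\gamma\bigr)^W,
\]
and let $\mathcal{H}_\xi^{str}$ be the closure of $V^{str}$ in $\mathcal{H}_\xi$.

\begin{thm}\label{Ltwo}
The map $F\mapsto[F,\fE(\cdot,\gamma)]_\xi$, defined on functions of finite support, extends to a bounded operator $\mathcal{H}_\xi\to\mathcal{K}_\xi$. It maps $\mathcal{H}_\xi^{str}$ unitarily onto $\mathcal{K}_\xi$ and annihilates its orthogonal complement.
\end{thm}

\begin{proof}
The space $V^{cl}_\xi$ is dense in $\mathcal{K}_\xi$ by the Stone-Weierstrass theorem. Define $J(u\Theta_\xi\vartheta^{-1})=\vartheta^{-1}\G u$. The complex conjugate of $u$ is $\bar u$ on the real lattice and $\bar u^*$ on $T_u$. Hence \eqref{str2} with $v=\bar u$ shows that $J$ extends to an isometry of $\mathcal{K}_\xi$ onto $\mathcal{H}_\xi^{str}$.

Let $F$ have finite support and put $\widehat F(\gamma)=[F,\fE(\cdot,\gamma)]_\xi$. For $H=u\Theta_\xi\vartheta^{-1}$, formula \eqref{Gkernel} gives
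\[
\frac{\varepsilon}{|W|}\int_{T_u}\widehat F\,\overline{H}\,\Delta_\xi\,d\gamma
=\varepsilon\,[F,\vartheta^{-1}\G\bar u]_\xi=(F,JH)_{\mathcal{H}_\xi}.
\]
So the integrable $W$-invariant function $(\widehat F-J^*F)\vartheta\Delta$, with $J^*$ the Hilbert space adjoint, is orthogonal to $\A$. It follows that $\widehat F=J^*F$, and the theorem follows.
\end{proof}

\section{Rigidity}

We now ask whether the kernel can define an isometry on all functions on a lattice cone. We leave the rest of the geometric measure, and the whole spectral measure, unspecified. The spectral measure is only required to live on the {\it self-adjoint spectrum}
\[
\X=\{\gamma\in T\mid \bar\gamma^{-1}\in W\gamma\}.
\]
This is the set on which $\overline{f(\gamma)}=\bar f^*(\gamma)$ for all $f\in\A$. The requirement thus says that the adjoint of $D_f$ is $D_{\bar f^*}$, as in \eqref{transpose}. In rank one $\X$ is the union of the unit circle and the punctured real line, which is where the measure of the Askey-Wilson function transform lives.

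\begin{Def}\label{orthdef}
A point $\xi\in T$ is called orthogonal if there are a weight $\lambda_0\in P$ and a $W$-invariant positive Borel measure $\fm$ on $\X$ such that the functions
\[
\fF(\xi q^{-\lambda},\cdot),\qquad \lambda\in\lambda_0+P_+,
\]
are nonzero, mutually orthogonal elements of $L^2(\fm)$.
\end{Def}

No genericity or reality condition is imposed on $\xi$ here.

\begin{thm}\label{rigidity}
Let $R$ be of rank at least three and not of type $C_n$, and let $k_\alpha>0$ be arbitrary. Then $\xi\in T$ is orthogonal if and only if $\xi\in q^{-\rho}q^PZ$.
\end{thm}

The proof occupies the next three subsections. Throughout we put $\eta=q^\rho\xi$ and
\[
e_\lambda=q^{|\lambda|^2/2}\eta^{-\lambda}\,\fF(\xi q^{-\lambda},\cdot),\qquad
a(\gamma)=c(\gamma)\vartheta(\eta\gamma).
\]
The symbol $o(1)$ refers to $\lambda=j\varrho+\lambda'$ with $\lambda'\in P$ fixed and $j\to\infty$.

\subsection{Asymptotics of the kernel}

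\begin{lem}\label{kernelasym}
{\bf a)} For $f\in\A$ we have $fe_\lambda=\sum_\mu(f_\mu+o(1))e_{\lambda+\mu}$. The coefficients are constants, and $\mu$ runs over a finite set depending only on $f$.\\
{\bf b)} Uniformly on compact subsets of $\{\gamma\in T_u\mid\delta(\gamma)\neq0\}$,
\[
e_\lambda(\gamma)=\sum_{w\in W}a(w\gamma)(w\gamma)^\lambda+o(1).
\]
\end{lem}

\begin{proof}
{\bf a)} By \eqref{thetashift}, Theorem \ref{cherednik}{\bf a)} is equivalent to
\[
f^*(\gamma)\fF(x,\gamma)=\sum_\mu A_{f,\mu}(x)q^{|\mu|^2/2}x^\mu\fF(q^\mu x,\gamma).
\]
The coefficients are regular at $x=\xi q^{-\lambda}$ for large $j$, and there the identity becomes
\[
f^*e_\lambda=\sum_\mu A_{f,\mu}(\xi q^{-\lambda})q^{-(\mu,\rho)}e_{\lambda-\mu}.
\]
Now use \eqref{free} and replace $f$ by $f^*$.\\
{\bf b)} With $x=\xi q^{-\lambda}$ the series for $\fF$ gives
\[
e_\lambda(\gamma)=\sum_{\mu\in P_+}q^{|\mu-\lambda|^2/2}\eta^{\mu-\lambda}\,
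\frac{x^{-\mu}P_\mu(x)}{N_\mu}\,P_\mu(\gamma).
\]
By Proposition \ref{bounds}{\bf a)} the last two factors grow at most polynomially in $|\mu|$, so the terms with $|\mu-\lambda|>\sqrt j$ contribute $o(1)$. For the other terms the middle factor tends to $1$ and $P_\mu-P_\mu^\infty$ tends to $0$, uniformly. Summing $q^{|\mu-\lambda|^2/2}\eta^{\mu-\lambda}P_\mu^\infty(\gamma)$ over all $\mu\in P$ gives the stated main term.
\end{proof}

\subsection{The spectral measure on the compact torus}

\begin{prop}\label{modulus}
Let $R$ be arbitrary. If $\xi$ is orthogonal, then the function $\gamma\mapsto\vartheta(\eta\gamma)\vartheta(\bar\eta^{-1}\gamma)$ on $T$ is $W$-invariant.
\end{prop}

\begin{proof}
Let $\fm$ be as in Definition \ref{orthdef}. Inner products and norms are those of $L^2(\fm)$. We take $\lambda=j\varrho$ and put $s_j=\|e_\lambda\|^2$.

{\it Step 1: convergence of moments.} Let $f$ be the orbit sum of $x^\mu$. Since $\fm$ lives on $\X$, we have $(fe_\lambda,e_{\lambda+\mu})=(e_\lambda,f^*e_{\lambda+\mu})$. Lemma \ref{kernelasym}{\bf a)} and orthogonality turn this into $\|e_{\lambda+\mu}\|^2=(1+o(1))s_j$. A second application of the lemma gives, for all $f\in\A$ and $\mu,\nu\in P$,
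\begin{equation}\label{moments}
\frac1{s_j}\int_\X f\,e_{\lambda+\mu}\overline{e_{\lambda+\nu}}\,d\fm
\longrightarrow f_{\nu-\mu}=\int_{T_u}f(\gamma)\gamma^{\mu-\nu}\,d\gamma .
\end{equation}

{\it Step 2: weak convergence.} The algebra $\A$ is a polynomial algebra. The quotient $\X/W$ is the real affine space of its characters that are real for the involution $f\mapsto\bar f^*$, and $\A$ is the algebra of complex polynomials on this space. Let $h=\sum h_\mu\gamma^\mu$ be any Laurent polynomial. By \eqref{moments}, the moments of the positive measures $s_j^{-1}|\sum h_\mu e_{\lambda+\mu}|^2\fm$ on $\X/W$ converge to those of the image of $|h|^2d\gamma$. The latter measure has compact support, so the measures converge weakly by the method of moments.

By polarization, \eqref{moments} therefore holds for all continuous, compactly supported, $W$-invariant functions $f$ on $\X$. For finitely many such functions $\phi_\mu$ we obtain
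\begin{equation}\label{weak}
\frac1{s_j}\int_\X\Bigl|\sum_\mu\phi_\mu e_{\lambda+\mu}\Bigr|^2d\fm
\longrightarrow\int_{T_u}\Bigl|\sum_\mu\phi_\mu(\gamma)\gamma^\mu\Bigr|^2d\gamma .
\end{equation}

{\it Step 3: isolating one plane wave.} Choose $\gamma_0\in T_u$ with trivial stabilizer in $W$ such that $\delta(\gamma_0)\neq0$ and $\vartheta(\eta\,w\gamma_0)\neq0$ for all $w$. Choose a set $S\subset P$ of $|W|$ weights for which the matrix $((w\gamma_0)^\mu)_{w\in W,\mu\in S}$ is invertible. Let $U$ be a neighbourhood of $\gamma_0$ in $T_u$ so small that these properties hold on its closure and the translates $w\overline U$ are disjoint. The set $WU$ is open in $\X$. Indeed, if $\gamma$ is close to a point of $U$ and $\bar\gamma^{-1}=w\gamma$, then $w=1$ and so $\gamma\in T_u$.

Fix $w\in W$ and a nonzero function $\phi\in C_c(U)$. Define $W$-invariant functions $\phi_\mu$ $(\mu\in S)$ with support in $WU$ by the linear equations
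\[
\sum_{\mu\in S}\phi_\mu(\gamma)(w'\gamma)^\mu=\delta_{w,w'}\,\phi(\gamma),
\qquad \gamma\in U,\ w'\in W.
\]
Then $|\phi_\mu|\leq C|\phi|$ on $U$. By Lemma \ref{kernelasym}{\bf b)},
\[
\sum_\mu\phi_\mu(\gamma)e_{\lambda+\mu}(\gamma)=\bigl(a(w\gamma)(w\gamma)^\lambda+o(1)\bigr)\phi(\gamma)
\]
uniformly on $U$. So \eqref{weak} becomes
\[
\frac{|W|}{s_j}\int_U\bigl(|a(w\gamma)|^2+o(1)\bigr)|\phi|^2\,d\fm\longrightarrow\int_U|\phi|^2\,d\gamma .
\]
The function $|a(w\gamma)|$ is bounded above and below on $U$. Hence $\int_U|\phi|^2d\fm$ is finite and positive, and $s_j$ converges to a limit $s\in(0,\infty)$. This limit does not depend on $w$ or $\phi$. We conclude that
\begin{equation}\label{density}
|W|\,|a(w\gamma)|^2\,d\fm=s\,d\gamma\qquad\text{on }U,\text{ for every }w\in W.
\end{equation}

Thus $|a(w\gamma)|$ is independent of $w$ for $\gamma\in U$. On $T_u$ the function $|c|^2=\Delta^{-1}$ is $W$-invariant, and $|\vartheta(\eta\gamma)|^2=\vartheta(\eta\gamma)\vartheta(\bar\eta^{-1}\gamma)$. The proposition follows by analytic continuation from $U$.
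\end{proof}

\subsection{The theta divisor}
The quotient $A=T/q^P$ is the complex torus $V_{\mathbb{C}}/\Gamma$ with
\[
\Gamma=2\pi iQ^\vee\oplus(\log q)P .
\]
Since $Q^\vee$ and $P$ are dual lattices, $\vartheta$ is a Riemann theta function. It defines a principal polarization of $A$, whose Hermitian form is a multiple of the standard one on $V_{\mathbb{C}}$. Let $D\subset A$ be its divisor.

We use two standard facts on principal polarizations, see \cite[Ch. 2 and Sect. 4.3]{BL}. No nonzero translation preserves $D$. And $D$ is irreducible unless $(A,D)$ is a product of two principally polarized abelian varieties of positive dimension.

\begin{lem}\label{irred}
If $R$ is not of type $C_n$, then $D$ is irreducible.
\end{lem}

\begin{proof}
A product decomposition gives $\Gamma=\Gamma_1\oplus\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ span orthogonal proper complex subspaces of $V_{\mathbb{C}}$. Let $\alpha$ be a long root (any root if $R$ is simply laced), so that $\alpha^\vee$ is a shortest nonzero vector of $Q^\vee$. Write $2\pi i\alpha^\vee=v_1+v_2$ with $v_l\in\Gamma_l$. If both $v_l$ were nonzero, both would be shorter than $2\pi i\alpha^\vee$. Their imaginary parts lie in $2\pi Q^\vee$ and would then vanish, which is absurd. So each of the vectors $2\pi i\alpha^\vee$ lies in $\Gamma_1$ or in $\Gamma_2$.

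Outside type $C_n$ the long roots form an irreducible root system of rank $n$. It is $R$ itself in the simply laced case, and $D_n$, $D_4$, $A_2$ for $B_n$ $(n\geq3)$, $F_4$, $G_2$ respectively. Hence all these vectors lie in the same $\Gamma_l$, which then spans $V_{\mathbb{C}}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Suppose that $\xi$ is orthogonal. By Proposition \ref{modulus} the divisor $\eta^{-1}D+\bar\eta D$ is $W$-invariant. The divisor $D$ is $W$-invariant and irreducible, and its translates are pairwise distinct. Therefore
\[
w\eta\in\{\eta,\bar\eta^{-1}\}\quad\text{in }A,\qquad w\in W.
\]
Write $\eta=q^vz$, where $v\in V$ and $z^\lambda=e^{2\pi i(u,\lambda)}$ with $u\in V$. Then $\bar\eta^{-1}=q^{-v}z$, and so
\begin{equation}\label{congruences}
wu\equiv u \bmod Q^\vee,\qquad wv\equiv\pm v\bmod P,\qquad w\in W.
\end{equation}
For the reflection $r_\alpha$ the first congruence says that $(u,\alpha)\alpha^\vee\in Q^\vee$. Coroots are primitive in $Q^\vee$, hence $(u,\alpha)\in\mathbb{Z}$ and $z\in Z$.

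We claim that $wv\equiv v$ for all $w$. If not, then $2v\notin P$, and the sign in \eqref{congruences} is a nontrivial character of $W$. So $r_\alpha v\equiv-v$, that is, $2v-(v,\alpha^\vee)\alpha\in P$, for all roots $\alpha$ of some fixed length. In the types $A_n,B_n$ $(n\geq3)$, $D_n$, $E_6$, $E_7$, $E_8$ and $F_4$, every root $\beta$ is orthogonal to a root of each length. Pairing with $\beta^\vee$ gives $(2v,\beta^\vee)\in\mathbb{Z}$ for all $\beta\in R$, which contradicts $2v\notin P$. This proves the claim.

It follows that $(v,\alpha^\vee)\alpha\in P$ for all $\alpha\in R$. Outside type $C_n$ there is for each $\alpha$ a root $\beta$ with $(\alpha,\beta^\vee)=1$. Hence $(v,\alpha^\vee)\in\mathbb{Z}$ and $v\in P$. We have shown that $\xi\in q^{-\rho}q^PZ$.

Conversely, let $\xi=zq^{\lambda_0-\rho}$ with $z\in Z$ and $\lambda_0\in P$. Since $P_\lambda(zx)=z^\lambda P_\lambda(x)$, we have $\fF(zx,\gamma)=\fF(x,z\gamma)$. By Theorem \ref{cherednik}{\bf b)}, the function $\fF(\xi q^{-\lambda_0-\mu},\gamma)$ with $\mu\in P_+$ is a nonzero multiple of $\vartheta(z\gamma)P_\mu(\gamma)$. These functions are orthogonal for the measure $\vartheta(z\gamma)^{-2}\Delta(\gamma)\,d\gamma$ on $T_u$.
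\end{proof}

\subsection{Consequences}

\begin{cor}\label{nogo}
Let $R$ be as in Theorem \ref{rigidity} and let $\vartheta(\xi)\neq0$. Let $\sigma$ be a positive measure on $T/W$ with atoms of finite mass at all points $\xi q^{-\lambda}$, $\lambda\in\lambda_0+P_+$. Let $\widehat\sigma$ be a positive measure on $\X/W$ which gives no mass to the zeros of $\vartheta$. Suppose that
\[
F\mapsto\int F(x)\fE(x,\cdot)\,d\sigma(x)
\]
is isometric from $L^2(\sigma)$ to $L^2(\widehat\sigma)$ on the functions supported on finitely many of these atoms. Then $\xi\in q^{-\rho}q^PZ$. In particular, far out in the cone the functions $\fE(\xi q^{-\lambda},\cdot)$ are multiples of Macdonald polynomials times one fixed quotient of theta functions.
\end{cor}

\begin{proof}
After moving $\lambda_0$ further into the dominant chamber, the points $\xi q^{-\lambda}$ lie in distinct $W$-orbits. Their indicator functions are orthogonal, and they are mapped to nonzero multiples of $\fE(\xi q^{-\lambda},\cdot)$. So $\xi$ is orthogonal, with $\fm=|\vartheta|^{-2}\widehat\sigma$.
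\end{proof}

\begin{cor}\label{notdense}
For $R$ as in Theorem \ref{rigidity}, the space $\mathcal{H}_\xi^{str}$ in Theorem \ref{Ltwo} is a proper subspace of $\mathcal{H}_\xi$.
\end{cor}

\begin{proof}
Otherwise the transform of Theorem \ref{Ltwo} would be unitary and $\xi$ would be orthogonal. But points of $q^{-\rho}q^PZ$ are not generic, since they satisfy $t_\alpha\xi^{\alpha}\in q_\alpha^{\mathbb{Z}}$ for simple $\alpha$.
\end{proof}

\begin{rem}
{\bf a)} For $C_n$ the weight lattice is cubic and $\vartheta$ is a product of $n$ Jacobi theta functions. The condition of Proposition \ref{modulus} then holds for $\eta=(e,\ldots,e)$ with any real $e\neq0$. For $n=1$ the density prescribed by \eqref{density} has the shape of the weight function of the Askey-Wilson function transform, with $e$ in the role of its free parameter.\\
{\bf b)} For $A_2$ and $G_2$ the argument up to \eqref{congruences} remains valid, and again $z\in Z$. A rotation of order three is a commutator in $W$, so it fixes $v$ modulo $P$. This gives $3v\in P$. There are thus only finitely many orthogonal points modulo $q^P$. We do not know whether any of the candidates with $v\notin P$ is orthogonal.
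\end{rem}

\section{Appendix}
We prove Proposition \ref{bounds}. Let $\chi_\mu$ denote the Weyl character of highest weight $\mu$, and write $\|F\|^2=\langle|F|^2\rangle$. This norm is equivalent to the norm of $\delta F$ in $L^2(T_u)$.

{\bf a)} Write $P_\lambda=\sum_{\mu\leq\lambda}a_\mu\chi_\mu$. By Weyl's orthogonality relations and \eqref{norm}, $\sum|a_\mu|^2\leq CN_\lambda$ is bounded independently of $\lambda$. The number of dominant $\mu\leq\lambda$ and the dimensions $\chi_\mu(1)$ grow polynomially in $|\lambda|$. Hence the absolute values of the monomial coefficients of $P_\lambda$ have sum at most $C(1+|\lambda|)^r$. Each monomial other than $x^\lambda$ has the form $x^{\lambda-\beta}$, with $\beta$ a nonempty sum of simple roots. For dominant $x$ we have $|x^{-\beta}|\leq\max_i|x^{-\alpha_i}|$, and {\bf a)} follows.

{\bf b)} Put $h=h(\lambda)$. The number $\epsilon<1$ below may increase from line to line, but does not depend on $\lambda$. We have $\delta c=x^\varrho b$, where
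\[
b(x)=\prod_{\alpha\in R_+}\frac{(t_\alpha x^{-\alpha};q_\alpha)_\infty}{(q_\alpha x^{-\alpha};q_\alpha)_\infty}
=\sum_\beta b_\beta x^{-\beta}.
\]
Here $\beta$ runs over the sums of simple roots and $b_0=1$. The function $b$ is holomorphic and free of zeros near $T_u$, so $b_\beta$ decays exponentially in the height $\mathrm{ht}(\beta)$.

If $\mathrm{ht}(\beta)\leq h/2$, then $\lambda-\beta$ is dominant. Define
\[
Q_\lambda=\sum_{\mathrm{ht}(\beta)\leq h/2}b_\beta\,\chi_{\lambda-\beta}.
\]
Since $\delta P_\lambda^\infty=\sum_w\det(w)\,(wx)^{\lambda+\varrho}b(wx)$, Weyl's character formula gives
\begin{equation}\label{trunc}
\sup_{T_u}|\delta\cdot(Q_\lambda-P_\lambda^\infty)|=O(\epsilon^h).
\end{equation}

Next, by \eqref{cDelta},
\[
\|P_\lambda^\infty\|^2=\frac1{|W|}\sum_{w,w'\in W}\int_{T_u}(wx)^\lambda(w'x)^{-\lambda}\frac{c(wx)}{c(w'x)}\,dx .
\]
The terms with $w=w'$ add up to $1$. Up to a sign and a monomial, $c(wx)/c(w'x)$ equals $b(wx)/b(w'x)$, which is holomorphic near $T_u$. A term with $w\neq w'$ is a Fourier coefficient of this quotient at a weight whose length is at least a fixed positive multiple of $h$, so it is $O(\epsilon^h)$. Together with \eqref{trunc} this gives $\|Q_\lambda\|^2=1+O(\epsilon^h)$.

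The difference $Q_\lambda-P_\lambda$ is a combination of characters $\chi_\mu$ with $\mu<\lambda$, hence it is orthogonal to $P_\lambda$. By \eqref{norm},
\[
\|Q_\lambda-P_\lambda\|^2=\|Q_\lambda\|^2-N_\lambda=O(\epsilon^h).
\]
The Laurent polynomial $\delta\cdot(Q_\lambda-P_\lambda)$ has $O((1+|\lambda|)^n)$ terms. By the Cauchy-Schwarz inequality its supremum on $T_u$ is $O((1+|\lambda|)^n\epsilon^h)$. Adding \eqref{trunc} proves {\bf b)}. \qed

\end{document}
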